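\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dimA}{\dim_{\mathrm{A}}\!}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Circular maximal operators on radial functions]
{$L^p$-improving bounds for circular maximal operators on radial functions: the complete type set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $E\subset[1,2]$ and every pair $(p,q)$, we give a necessary and sufficient condition for the circular maximal operator $M_E$ to map radial $L^p(\R^2)$ functions to $L^q$, and likewise to $L^{q,\infty}$. Unless $p=q=2$, the condition involves only local covering numbers of $E$. For $p=q=2$ it is the inequality $|K+E|\lesssim\Capa(K)$, and no metric condition can replace it: we construct two bi-Lipschitz equivalent sets, exactly one of which gives a bounded operator. In particular, an $L^2$ endpoint conjecture stated by Roos and Seeger fails in the plane.
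\end{abstract}
\maketitle

\section{Introduction}
Let $A_tf(x)$ be the average of $f$ over the sphere of radius $t$ centered at $x\in\R^d$, $d\ge2$. For a nonempty set $E$ of radii, put
\[M_Ef(x)=\sup_{t\in E}|A_tf(x)|.\]
We say that $M_E$ is of \emph{radial strong type} $(p,q)$ if it is bounded from $L^p_{rad}$ to $L^q$, and of \emph{radial weak type} $(p,q)$ if it is bounded from $L^p_{rad}$ to $L^{q,\infty}$. The \emph{radial type set} $\mathcal T_E^{rad}$ consists of the points $(1/p,1/q)$ at which radial strong type holds. This paper determines $\mathcal T_E^{rad}$ for all $E\subset[1,2]$ when $d=2$, the only dimension in which it was not known.

We begin with the earlier work on $L^p$ bounds. Stein \cite{St76} and Bourgain \cite{Bo} found the range $p>\frac d{d-1}$ for the full set of radii, and Seeger--Wainger--Wright \cite{SWW95} found the critical exponent for a general set. In \cite{SWW97} the same authors characterized $L^p_{rad}$ boundedness in every case except $d=p=2$. Let $N(E,\de)$ be the least number of intervals of length $\de$ that cover $E\subset[1,2]$, and let $E_\de$ be the closed $\de$-neighborhood of $E$, so that $|E_\de|\sim\de N(E,\de)$. For $d=2$ and $1\le p<2$ their result \cite[Theorem 1.2 and (1.8)]{SWW97} reads
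\begin{equation}\label{sww}
M_E\text{ is of radial strong type }(p,p)\iff\sup_{0<\de<1}\de^{p-2}|E_\de|<\infty .
\end{equation}

For general functions and $E=[1,2]$, the $L^p\to L^q$ bounds are due to Schlag \cite{Sch}, Schlag--Sogge \cite{SS} and Lee \cite{Lee}, and the last endpoint to Lee--Zhao \cite{LZ}. Fractal sets were treated in \cite{AHRS,RS}. The radial problem was taken up independently by Zhao \cite{Z} and by Beltran--Roos--Seeger \cite{BRS}, who solved it for $d\ge3$.

From now on $d=2$. By \cite[Theorem 1.1 and Section 4]{Z}, radial strong type holds for every $E\subset[1,2]$ if $p>2$ and $p\le q\le2p$, while even radial weak type fails if $q<p$ or $q>2p$. Thus the problem concerns the range
\begin{equation}\label{range}
1\le p\le2,\qquad p\le q\le2p .
\end{equation}
Zhao found the closure of $\mathcal T_E^{rad}$ for quasi-Assouad regular sets, and Beltran--Roos--Seeger found it for all sets. Both papers decide parts of the boundary under additional hypotheses. These involve the Assouad dimension $\dimA E$, which is the infimum of all $\ga$ such that
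\begin{equation}\label{assouad}
N(E\cap I,\de)\lesssim(|I|/\de)^\ga\quad\text{for all intervals $I$ and all }0<\de\le|I|.
\end{equation}
The boundary for a general set was left open, including the segment $p=2$.

To state our results, we define for $1\le q<4$ and $0<\de\le1$
\[V_q(\de)=\sup_{0\le a\le3}\int_{E_\de}|s-a|^{1-\frac q2}\,ds,\qquad
W_q(\de)=\sup_{I\subset[0,3]}|I|^{1-\frac q2}|E_\de\cap I|,\]
where $I$ runs over intervals. For $q\le2$ both are comparable to $|E_\de|$. For $2<q<4$,
\[V_q(\de)\sim\de\sup_{a}\sum_{\de\le2^{-k}\le1}2^{k(\frac q2-1)}N\big(E\cap[a-2^{-k},a+2^{-k}],\de\big),\]
and $W_q(\de)$ is comparable to the same expression with the sum replaced by its largest term. We also need the Bessel capacity of a compact set $K\subset\R$,
\[\Capa(K)=\inf\big\{\|\varphi\|_{H^{1/2}(\R)}^2:\ \varphi\in\mathcal S(\R),\ \varphi\ge1\text{ on }K\big\}.\]
It vanishes exactly when $K$ has logarithmic capacity zero. Passing from $E$ to its closure does not change the norms of $M_E$, so we take $E$ compact.

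\begin{thm}\label{thmstrong}
Let $d=2$, let $E\subset[1,2]$ be nonempty and compact, and let $(p,q)$ satisfy \eqref{range}. In each case below, the stated condition is necessary and sufficient for $M_E$ to be of radial strong type $(p,q)$.

(i) If $p<2$:
\[\sup_{0<\de<1}\de^{1-\frac2p}|E_\de|^{\frac1q}<\infty\quad\text{and}\quad\sup_{0<\de<1}\de^{\frac12-\frac1p}V_q(\de)^{\frac1q}<\infty .\]

(ii) If $p=2<q<4$:
\[\sup_{0<\de<1}\big(\log\tfrac1\de\big)^{\frac12}V_q(\de)^{\frac1q}<\infty .\]

(iii) If $(p,q)=(2,4)$: $\dimA E<1$.

(iv) If $(p,q)=(2,2)$: there is a constant $C$ such that
\begin{equation}\label{capcond}
|K+E|\le C\Capa(K)\quad\text{for all compact }K\subset[0,1].
\end{equation}
\end{thm}

\begin{thm}\label{thmweak}
Theorem \ref{thmstrong} remains true if ``strong type'' is replaced by ``weak type'' and $V_q$ by $W_q$. The conditions in (iii) and (iv) are unchanged.
\end{thm}

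The lower bounds involving $|E_\de|$, and those involving $W_q$ for $p<2$, were found in \cite{SWW97,Z,BRS}. The sufficiency in (iii) is contained in \cite[Theorem 1.4]{Z} and in \cite{BRS}. Theorem \ref{thmweak} shows that, for $p<2$, the known necessary conditions describe exactly the weak type estimates. The following corollary shows that they do not suffice for strong type.

\begin{cor}\label{corline}
Let $1<p<2$. Then $M_E$ is of radial strong type $(p,2p)$ if and only if
\[\sup_{0<\de<1}\de^{2p-3}N(E,\de)<\infty\quad\text{and}\quad\dimA E<p-1.\]
It is of radial weak type $(p,2p)$ if and only if the first of these conditions holds and \eqref{assouad} holds with $\ga=p-1$.
\end{cor}

\begin{rem}
In \cite[Theorem 1.8(ii)]{Z}, only a restricted weak type estimate is obtained at the vertex $(p,q)=(1+\ga,2+2\ga)$. Under the hypotheses made there, Corollary \ref{corline} gives weak type whenever $\ga<1$. It also shows that strong type fails whenever $\ga=\dimA E$.
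\end{rem}

\begin{rem}
Let $\alpha>0$, and let $E$ be the closure of $\{1+(\log n)^{-\alpha}:n\ge3\}$. Then $|E_\de|\sim(\log\frac1\de)^{-\alpha}$, and $E_\de$ contains an interval of comparable length. So for $2<q<4$, radial strong type $(2,q)$ holds exactly when $q\le\frac{4\alpha}{1+\alpha}$. The analogue of the higher-dimensional criterion \cite[Theorem 1.2(iii)]{Z} would predict $q\le2\alpha$.
\end{rem}

Finally we ask whether \eqref{capcond} can be put in terms of covering numbers. Taking $K=[0,\de]$ gives the necessary condition
\begin{equation}\label{logcond}
\sup_{0<\de<1}\de\,\big(\log\tfrac1\de\big)N(E,\de)<\infty .
\end{equation}

\begin{thm}\label{thmmetric}
(i) If $\int_0^1N(E,\de)\,d\de<\infty$, then $M_E$ is of radial strong type $(2,2)$. If the integral diverges, there is a compact $E'\subset[1,2]$ with $N(E',\de)\sim N(E,\de)$ such that $M_{E'}$ is not of radial weak type $(2,2)$.

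(ii) There are compact sets $E,E'\subset[1,2]$ and a bi-Lipschitz map of $\R$ taking $E$ onto $E'$ such that $M_E$ is of radial strong type $(2,2)$, while $M_{E'}$ is not of radial weak type $(2,2)$. Both sets have covering numbers $\sim\de^{-1}(\log\frac2\de)^{-1}$.
\end{thm}

\begin{rem}
The conditions in Theorem \ref{thmstrong}(i)--(iii) are invariant under bi-Lipschitz maps. Hence $(\frac12,\frac12)$ is the only point at which membership in $\mathcal T_E^{rad}$ is not a bi-Lipschitz invariant of $E$. Roos and Seeger \cite[Problem 3.4]{RS2} conjecture an $L^{d/(d-1)}$ bound which, for $d=2$, says that \eqref{logcond} implies $L^2$ boundedness. The set $E'$ in (ii) disproves both the local and the global form of this conjecture for $d=2$. It says nothing about $d\ge3$, where the radial case was proved in \cite{SWW97}.
\end{rem}

\subsection*{Overview of our argument}
It is enough to consider $f\ge0$. Write $r=|x|>0$ and $f(x)=f_0(r)=g(r^2)$, with $g=0$ on $(-\infty,0)$. Then $\|f\|_p^p=\pi\|g\|_{L^p(\R)}^p$. Substituting $u=r^2+t^2-2rt\cos\theta$ gives Leckband's formula \cite{Le} in the form
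\begin{equation}\label{formula}
A_tf(x)=\frac1\pi\int_{u_-}^{u_+}\frac{g(u)\,du}{\sqrt{(u-u_-)(u_+-u)}},\qquad u_\pm=(r\pm t)^2 .
\end{equation}
By Fatou's lemma this is lower semicontinuous in $(r,t)$, so $M_Ef$ is measurable and equals $M_{\overline E}f$. Since $4r\le u_+-u_-\le8r$, we have
\begin{equation}\label{riesz}
A_tf(x)\lesssim r^{-1/2}\sum_\pm\int_{|v|\le4r}|v|^{-1/2}g(u_\pm+v)\,dv .
\end{equation}
Thus the operators treated separately in \cite{SWW97,Z,BRS} are all controlled by one Riesz potential, evaluated at the points $u_\pm$.

For $p<q$ we are guided by the trace theorems of Adams and of Maz'ya--Preobrazhenskii (see \cite[Section 7.2]{AH}), according to which such potentials need only be tested on balls. We prove the required maximal version directly, by splitting the dyadic intervals into chains. For $p=q=2$ we use Maz'ya's method of strong capacitary inequalities. In Theorem \ref{thmmetric}(ii), the set $E'$ tiles an interval along a set of capacity zero, and $E$ is a random perturbation of $E'$. The analysis of $E$ is modeled on Lyons's comparison of percolation with capacity on trees \cite{Ly}.

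\subsubsection*{Outline}
Section \ref{sect-off} proves the sufficiency in cases (i)--(iii) of Theorems \ref{thmstrong} and \ref{thmweak}. Section \ref{sect-L2} proves case (iv) and Theorem \ref{thmmetric}. The remaining necessary conditions and Corollary \ref{corline} are proved in Section \ref{sect-nece}.

\subsubsection*{Notation}
Implicit constants may depend on $p$, $q$ and $E$. We put $d\mu_2=r\,dr$, $I_k=[2^k,2^{k+1}]$, $\sigma=\frac1p-\frac12$, and
\[\omega(\de)=\de^\sigma\quad(p<2),\qquad\omega(\de)=\big(\log(2+\tfrac1\de)\big)^{-1/2}\quad(p=2).\]
To treat both theorems at once, $(X,Y_q)$ stands for $(L^q(\mu_2),V_q)$ or for $(L^{q,\infty}(\mu_2),W_q)$. For $U\subset(0,\infty)$ let $[U]=\|r^{-1/2}\chi_U\|_X^q$. In the two cases we have, respectively,
\begin{equation}\label{bracket}
[U]=\int_Ur^{1-\frac q2}\,dr,\qquad[U]\sim\sup_{k\in\Z}\int_{U\cap I_k}r^{1-\frac q2}\,dr .
\end{equation}
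Since $|E_\de|\lesssim Y_q(\de)$, the conditions in (i) and (ii) can both be written as
\begin{equation}\label{hyp}
|E_\de|\lesssim\omega(\de^2)^q,\qquad Y_q(\de)\lesssim\omega(\de)^q\qquad(0<\de\le1).
\end{equation}

\section{$L^p$-improving bounds}\label{sect-off}
Three cases require no new argument. For $p=q<2$ the sufficiency is \eqref{sww}. For $p=1<q$ the first condition in \eqref{hyp} never holds, because $|E_\de|\ge2\de$. For $(p,q)=(2,4)$ the sufficiency of $\dimA E<1$ is part of \cite[Theorem 1.4]{Z}. It remains to prove the following.

\begin{prop}\label{propmain}
Let $1<p\le2$, $p<q\le2p$ and $q<4$. If \eqref{hyp} holds, then $\|M_Ef\|_X\lesssim\|f\|_p$ for all radial $f$.
\end{prop}

These hypotheses are in force throughout the section. Both choices of $X$ satisfy
\begin{equation}\label{Xprop}
\Big\|\sup_i|F_i|\Big\|_X^q\le\sum_i\|F_i\|_X^q,\qquad\Big\|\sum_i|F_i|\Big\|_X\lesssim\sum_i\|F_i\|_X,
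\end{equation}
the second because $q>1$.

\subsection{The case of a single chain}
For $a\ge0$ and $h>0$, let $U(a,h)$ be the set of $r>0$ such that
\[|(r\pm t)^2-a^2|\le\min\{h,8r\}\]
for some $t\in E$ and some choice of sign.

\begin{lem}\label{lemU}
We have $U(a,h)\subset(0,12(1+a)]$. If $h\le96(1+a)$, then
\[[U(a,h)]\lesssim(1+a)^{1-\frac q2}\,\omega\Big(\frac h{1+a}\Big)^q .\]
\end{lem}
\begin{proof}
Let $r\in U=U(a,h)$, and put $z=|r\pm t|$ for the corresponding $t$ and sign. Then $|z-a|\le\sqrt{8r}\le\frac r2+4$ and $|z-r|\le2$. Hence
\[\tfrac23(a-6)\le r\le2a+12 .\]
Also $|z-a|\le\de:=\min\{\sqrt h,h/a\}$, which gives
\begin{equation}\label{Uincl}
U\subset\{|s-a|:s\in E_\de\}\cup\{|s+a|:s\in E_\de\}.
\end{equation}
In particular $|U|\le2|E_\de|$. Note that the first bound in \eqref{hyp} extends trivially to $\de\lesssim1$.

\textbf{Case 1:} $a\le\frac12$. If $r\le\frac14$, then $z\ge\frac34$, so $8r\ge z^2-a^2\ge\frac5{16}$. Thus $r\sim1$ on $U$, and $[U]\lesssim|E_{\sqrt h}|\lesssim\omega(h)^q$.

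\textbf{Case 2:} $a\ge12$. Now $r\sim a$ on $U$, so $[U]\lesssim a^{1-q/2}|E_{h/a}|\lesssim a^{1-q/2}\omega(h/a)^q$.

\textbf{Case 3:} $\frac12<a<12$. Here $r\le36$ and $\de\le2h$. Since $q<4$, the claim is trivial for $h\ge\frac12$, so let $h<\frac12$. If $q\le2$, then $[U]\lesssim|E_{2h}|\lesssim\omega(h)^q$. If $q>2$, the suprema defining $V_q$ and $W_q$ do not change when taken over all $a\in\R$ and all intervals, because $E_{2h}\subset[0,3]$. Then \eqref{bracket} and \eqref{Uincl} give $[U]\lesssim Y_q(2h)\lesssim\omega(h)^q$.
\end{proof}

For a nonnegative sequence $\la=(\la_n)_{n\in\Z}$, define
\[H_a\la(r)=r^{-1/2}\sum_{n:\,2^{-n}\le8r}2^{n\sigma}\la_n\,\chi_{U(a,2^{-n})}(r).\]

\begin{lem}\label{lemchain}
We have $\|H_a\la\|_X\lesssim\|\la\|_{\ell^p}$, uniformly in $a\ge0$.
\end{lem}
\begin{proof}
Choose $n_0$ with $2^{-n_0-1}\le96(1+a)<2^{-n_0}$. By Lemma \ref{lemU}, only $n>n_0$ contribute, and the decreasing sets $U_n=U(a,2^{-n})$ have null intersection. So almost every $r\in U_{n_0+1}$ has a last index $N$ with $r\in U_N$.

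Let $p<2$. Lemma \ref{lemU} gives $[U_N]\lesssim(1+a)^{1-q/p}2^{-N\sigma q}\le2^{-N\sigma q}$. Put $\tilde\la_N=\sum_{n\le N}2^{-(N-n)\sigma}\la_n$. Then almost everywhere
\[H_a\la\le\sup_{N>n_0}2^{N\sigma}\tilde\la_N\,r^{-1/2}\chi_{U_N}.\]
By \eqref{Xprop} and Young's inequality, $\|H_a\la\|_X\lesssim\|\tilde\la\|_{\ell^q}\le\|\tilde\la\|_{\ell^p}\lesssim\|\la\|_{\ell^p}$.

Let $p=2$. Lemma \ref{lemU} gives $[U_{n_0+m}]\lesssim m^{-q/2}$ for $m\ge1$. For $i\ge0$ put
\[\tilde\la_i=2^{-i/2}\sum_{1\le m<2^{i+1}}\la_{n_0+m}\le\sum_{k=0}^i2^{-(i-k)/2}\Big(\sum_{2^k\le m<2^{k+1}}\la_{n_0+m}^2\Big)^{1/2},\]
so that $\|\tilde\la\|_{\ell^2}\lesssim\|\la\|_{\ell^2}$. Choosing $i$ with $2^i\le N-n_0<2^{i+1}$, we see that almost everywhere
\[H_a\la\le\sup_{i\ge0}2^{i/2}\tilde\la_i\,r^{-1/2}\chi_{U_{n_0+2^i}}.\]
As before, $\|H_a\la\|_X\lesssim\|\tilde\la\|_{\ell^q}\lesssim\|\la\|_{\ell^2}$.
\end{proof}

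\subsection{The general case}
\begin{proof}[Proof of Proposition \ref{propmain}]
Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator on $\R$, and let $G=\mathcal Mg$. As $\|G\|_p\sim\|f\|_p$, we may assume $\|G\|_p=1$. For a half-open dyadic interval $Q\subset[0,\infty)$ put
\[b_Q=|Q|^{\frac1p-1}\int_QG.\]
If $u\in Q$, then $\int_{|v|\le|Q|}g(u+v)\,dv\le\int_{3Q}g\le3\int_QG$. Decomposing dyadically in $|v|$ in \eqref{riesz}, we get
\begin{equation}\label{dyadic}
M_Ef(x)\lesssim r^{-1/2}\sup_{t\in E,\,\pm}\ \sum_{\substack{Q\ni(r\pm t)^2\\|Q|\le8r}}|Q|^{-\sigma}b_Q .
\end{equation}

For $l\ge0$ let $\mathcal F_l=\{Q:2^{-l-1}<\int_QG^p\le2^{-l}\}$. No member of $\mathcal F_l$ contains two disjoint members. Hence intersecting is an equivalence relation on $\mathcal F_l$. Each class $\mathcal C$ is a \emph{chain}, that is, it is totally ordered by inclusion. The sets $R_{\mathcal C}=\bigcup_{Q\in\mathcal C}Q$ are disjoint, and $2^{-l-1}<\int_{R_{\mathcal C}}G^p\le2^{-l}$. So $\mathcal F_l$ consists of at most $2^{l+1}$ chains.

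Fix such a chain $\mathcal C$. Every $Q\in\mathcal C$ has a half $Q^*$ which misses all smaller members of $\mathcal C$, and these halves are disjoint. Therefore
\begin{equation}\label{chainmass}
\sum_{Q\in\mathcal C}b_Q^p=2\sum_{Q\in\mathcal C}|Q^*|\Big(\frac1{|Q|}\int_QG\Big)^p\le2\|\mathcal M(G\chi_{R_{\mathcal C}})\|_p^p\lesssim2^{-l}.
\end{equation}
The closures of the members of $\mathcal C$ have a common point $a_{\mathcal C}^2$, with $a_{\mathcal C}\ge0$. Put $\la^{\mathcal C}_n=b_Q$ if $\mathcal C$ has a member $Q$ of length $2^{-n}$, and $\la_n^{\mathcal C}=0$ otherwise.

If $Q\in\mathcal C$ occurs in \eqref{dyadic}, then $r\in U(a_{\mathcal C},|Q|)$. Moreover, the members of $\mathcal F_l$ containing a given point all lie in one chain. Consequently,
\[M_Ef\lesssim\sum_{l\ge0}\ \max_{\mathcal C\subset\mathcal F_l}H_{a_{\mathcal C}}\la^{\mathcal C}.\]
By \eqref{Xprop}, Lemma \ref{lemchain} and \eqref{chainmass},
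\[\|M_Ef\|_X\lesssim\sum_{l\ge0}\big(2^{l+1}2^{-lq/p}\big)^{1/q},\]
and the series converges because $p<q$.
\end{proof}

\section{The case when $p=q=2$}\label{sect-L2}
We use the following facts from \cite[Chapter 2 and Theorem 7.1.1]{AH}. The capacity extends to a monotone, subadditive set function which is invariant under translations and reflection. It is continuous along decreasing sequences of compact sets. For nonempty compact $K\subset[-R,R]$,
\begin{equation}\label{energy}
\Capa(K)\sim_R\frac1{\inf_\nu\mathcal I(\nu)},\qquad\mathcal I(\nu)=\iint\log\Big(2+\frac1{|x-y|}\Big)\,d\nu(x)\,d\nu(y),
\end{equation}
where $\nu$ runs over the probability measures on $K$. Finally, let $G_{1/2}$ be the Bessel kernel of order $\frac12$, which is positive and comparable to $|x|^{-1/2}$ on bounded sets. Then for $h\ge0$,
\begin{equation}\label{strongcap}
\int_0^\infty\Capa\big(\{G_{1/2}*h>\la\}\big)\,\la\,d\la\lesssim\|h\|_2^2 .
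\end{equation}

By Cauchy--Schwarz, every probability measure $\nu$ on $K$ gives the set $\{|x-y|\le\de\}$ product measure at least $1/N(K,\de)$. So \eqref{energy} yields the classical criterion
\begin{equation}\label{polar}
\int_0^1\frac{d\de}{\de N(K,\de)}=\infty\quad\Longrightarrow\quad\Capa(K)=0 .
\end{equation}

\subsection{The capacity criterion}
For $r\ge4$, the substitution $u=s^2$ in \eqref{formula} gives
\begin{equation}\label{far}
A_tf(x)\sim\int_{r-t}^{r+t}\frac{f_0(s)\,ds}{\sqrt{(s-r+t)(r+t-s)}} .
\end{equation}

\begin{proof}[Proof of case (iv) of Theorems \ref{thmstrong} and \ref{thmweak}]
Assume \eqref{capcond}. We prove radial strong type. By the invariance and monotonicity of the capacity, $|O\pm E|\lesssim\Capa(O)$ for compact sets $O$ of diameter at most $36$. By exhaustion, the same holds for $\sigma$-compact sets of this diameter.

For $u,u'\ge0$ we have $|\sqrt u-\sqrt{u'}|^2\le|u-u'|$. Hence squaring at most doubles the energy $\mathcal I$ of a measure on $[0,6]$. By \eqref{energy}, $\Capa(\sqrt K)\lesssim\Capa(K)$ for compact $K\subset[0,36]$. Therefore
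\begin{equation}\label{sqrt}
|\sqrt O\pm E|\lesssim\Capa(O)\quad\text{for $\sigma$-compact }O\subset[0,36].
\end{equation}

Let $r\le4$ and $F=G_{1/2}*g$. By \eqref{riesz}, $r^{1/2}M_Ef\lesssim\sup_{t\in E,\pm}F((r\pm t)^2)$. If this supremum exceeds $\la$, then $r$ lies in one of the four sets $\pm\sqrt{O_\la}\pm E$, where $O_\la=\{F>\la\}\cap[0,36]$. The set $O_\la$ is $\sigma$-compact because $F$ is lower semicontinuous. By \eqref{sqrt} and \eqref{strongcap},
\[\int_0^4(M_Ef)^2\,r\,dr\lesssim\int_0^\infty\Capa(O_\la)\,\la\,d\la\lesssim\|g\|_2^2 .\]
For $r\in[n,n+1]$ with $n\ge4$, \eqref{far} gives $M_Ef\lesssim\sup_{t\in E,\pm}G_{1/2}*h_n(r\pm t)$, where $h_n=f_0\chi_{[n-2,n+3]}$. The same argument, without the square root, gives $\int_n^{n+1}(M_Ef)^2\,r\,dr\lesssim n\|h_n\|_2^2$. Summing in $n$ proves the strong type estimate.

Conversely, assume radial weak type $(2,2)$. By translation we may take $K\subset[4,5]$. Let $\varphi\in\mathcal S$ satisfy $\varphi\ge1$ on $K$. The Fourier transform of $v^{-1/2}e^{-v}\chi_{(0,\infty)}(v)$ is $\sqrt\pi(1+i\xi)^{-1/2}$. So there is $h\in\mathcal S$ with
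\[\varphi(k)=\int_0^\infty v^{-1/2}e^{-v}h(k+v)\,dv,\qquad\|h\|_2\sim\|\varphi\|_{H^{1/2}} .\]
We claim that $|K+E|\lesssim\|h\|_2^2$, which gives \eqref{capcond}. Since $|K+E|\le2$, we may assume $\|h\|_2\le\frac12$. The range $v\ge1$ then contributes at most $\frac12$, so
\[\int_0^1v^{-1/2}|h(k+v)|\,dv\ge\tfrac12\qquad(k\in K).\]
Take $f_0=|h|\chi_{[4,6]}$. By \eqref{far}, $A_tf(x)\gtrsim1$ when $|x|=k+t$ with $k\in K$ and $t\in E$. The weak type inequality now proves the claim.
\end{proof}

\subsection{Conditions on the covering numbers}
\begin{proof}[Proof of Theorem \ref{thmmetric}(i)]
Suppose that the integral converges. Let $K\subset[0,1]$ be compact with $m=|K+E|>0$. Let $\nu$ be the image of normalized Lebesgue measure on $K+E$ under the Borel map $x\mapsto\min(K\cap(x-E))$. Then $\nu([y-\de,y+\de])\le|E_\de|/m$ for every $y$. Hence
\[\mathcal I(\nu)\lesssim1+\frac1m\int_0^1|E_\de|\frac{d\de}\de\lesssim\frac1m,\]
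and \eqref{capcond} follows from \eqref{energy}.

Suppose that the integral diverges. Let $N_n$ be the number of half-open dyadic intervals of length $2^{-n}$ that meet $E$, so that $N_n\le N_{n+1}\le2N_n$. The integers $k_n=\lfloor\log_2(2^nN_0/N_n)\rfloor$ start from $k_0=0$ and increase by steps of $0$ or $1$. Put $\Lambda=\{n\ge1:k_n>k_{n-1}\}$ and
\[E'=\Big\{1+\sum_{n\ge1,\,n\notin\Lambda}\epsilon_n2^{-n}:\epsilon_n\in\{0,1\}\Big\},\qquad K=\Big\{\sum_{n\in\Lambda}\epsilon_n2^{-n}:\epsilon_n\in\{0,1\}\Big\}.\]
Then $N(E',2^{-n})\sim2^{n-k_n}\sim N_n$ and $K+E'=[1,2]$. Also $N(K,2^{-n})\le2^{k_n}$ and $\sum2^{-k_n}\sim\sum2^{-n}N_n=\infty$. By \eqref{polar}, $\Capa(K)=0$, so $E'$ violates \eqref{capcond}.
\end{proof}

\subsection{Two bi-Lipschitz equivalent sets}
We first construct sets of digits whose translates always overlap substantially. For $c\ge0$ let
\[\psi(c)=-\log\frac{1+e^{-c}}2,\qquad\Psi(c)=\frac{c+\psi(c)}6=\frac c4-\frac16\log\cosh\frac c2 .\]
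The function $\psi$ is concave and nonnegative with $\psi(0)=0$, hence subadditive. Using $\log\cosh\frac c2\ge\frac{c^2}9$ on $[0,1]$, we have
\begin{equation}\label{Psi}
\Psi(c)\ge\frac c6\quad(c\ge0),\qquad\Psi(c)\le\frac{7c}{2(14+c)}\quad(0\le c\le1).
\end{equation}

\begin{lem}\label{lemrandom}
Let $L$ be a sufficiently large multiple of $12$, and let $\Z_L=\Z/L\Z$. There is a set $S$ with $6\Z_L\subset S\subset3\Z_L$ and $\#S=L/4$ such that, for all finite families $d_i\in\Z_L$ and $c_i\ge0$,
\begin{equation}\label{laplace}
\frac1L\sum_{x\in\Z_L}\exp\Big(-\sum_ic_i\chi_S(x-d_i)\Big)\ge\exp\Big(-\sum_i\Psi(c_i)\Big)-2L^{-1/10}.
\end{equation}
\end{lem}
\begin{proof}
Form a random set $\mathbf S$ by adding to $6\Z_L$ each element of $3+6\Z_L$ independently with probability $\frac12$. The most likely value of $\#\mathbf S$ is $L/4$, so it has probability at least $1/L$.

For $D\subset\Z_L$ put $u_D(S)=1-\#(D+S)/L$. If $\#D\le L^{1/5}$, each of the $L/6$ random choices changes $u_D(\mathbf S)$ by at most $L^{-4/5}$. The bounded differences inequality \cite{Mc} states that a function of $k$ independent variables, each of which changes it by at most $b$, falls below its mean by $\epsilon$ with probability at most $\exp(-2\epsilon^2/(kb^2))$. For $\epsilon=L^{-1/10}$ this bound is $\exp(-12L^{2/5})$. There are at most $(L+1)^{L^{1/5}}$ such sets $D$. So for large $L$ there is an outcome $S$ with $\#S=L/4$ and
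\begin{equation}\label{uD}
u_D(S)\ge\mathbb E\,u_D(\mathbf S)-L^{-1/10}\quad\text{whenever }\#D\le L^{1/5}.
\end{equation}

Denote the left side of \eqref{laplace} by $\mathcal L(S)$. If $\sum c_i\ge L^{1/10}$, the right side is negative by \eqref{Psi}, so assume otherwise. Select each index $i$ independently with probability $1-e^{-c_i}$, and let $D$ be the set of selected $d_i$. For every set $S'$, the mean of $u_D(S')$ over $D$ is $\mathcal L(S')$. By Markov's inequality, $\#D>L^{1/5}$ has probability at most $L^{-1/10}$. Since $0\le u_D\le1$, averaging \eqref{uD} gives
\[\mathcal L(S)\ge\mathbb E\,\mathcal L(\mathbf S)-2L^{-1/10}.\]
For fixed $x$, independence and the subadditivity of $\psi$ give
\[\mathbb E\exp\Big(-\sum_ic_i\chi_{\mathbf S}(x-d_i)\Big)\ge\exp\Big(-\sum_{x-d_i\equiv0}c_i-\sum_{x-d_i\equiv3}\psi(c_i)\Big),\]
with congruences modulo $6$. Averaging in $x$ and applying Jensen's inequality, we get $\mathbb E\,\mathcal L(\mathbf S)\ge\exp(-\sum\Psi(c_i))$.
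\end{proof}

Fix a large multiple $L$ of $12$ and put $L_j=L^{4^j}$, so that $\sum_{j\ge1}2L_j^{-1/10}\le\frac18$. Define scales by
\[\eta_0=\de_0=1,\qquad\de_j=\eta_{j-1}/L_j,\qquad\eta_j=\de_j/L_j\qquad(j\ge1).\]
Then $\log\frac1{\de_j}\sim\log\frac1{\eta_j}\sim\log\frac{\de_{j-1}}{\de_j}\sim4^j$. Let $S_j\subset\{0,\dots,L_j-1\}$ be the set given by Lemma \ref{lemrandom} for $L_j$, and put
\begin{equation}\label{defE}
E=\Big\{\sum_{j\ge1}(s_j\de_j+b_j\eta_j):\ s_j\in S_j,\ b_j\in\{0,\dots,L_j-1\}\Big\}.
\end{equation}
Define $E'$ in the same way, with $S_j$ replaced by the multiples of $4$ in $\{0,\dots,L_j-1\}$. These are compact subsets of $[0,1]$. The sets in Theorem \ref{thmmetric}(ii) will be $1+E$ and $1+E'$; condition \eqref{capcond} is unaffected by this translation.

\begin{prop}\label{propE}
The set \eqref{defE} satisfies \eqref{capcond}.
\end{prop}
\begin{proof}
Write $|A|_\T$ for the measure of the image of $A$ in $\T=\R/\Z$. Put
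\[F_j=\{x\in\R:\lfloor x/\de_j\rfloor\bmod L_j\in S_j\},\qquad\Gamma_j=F_1\cap\dots\cap F_j,\qquad\Gamma_0=\R .\]
The set $\Gamma_j$ is $1$-periodic, it is a union of intervals of the grid $\de_j\Z$, and $E\subset\overline{\Gamma_j}$. Hence, for $0\le y\le\eta_j$,
\begin{equation}\label{edge}
|(\Gamma_j+y)\triangle\Gamma_j|_\T\le2/L_j,\qquad|(E+[0,\eta_j])\setminus\Gamma_j|_\T\le1/L_j .
\end{equation}

A \emph{node of generation $j$} is an interval $v=[y_v,y_v+\eta_j]\subset[0,1]$ with $y_v\in\eta_j\Z$. The nodes form a tree under inclusion. Fix a nonempty compact set $K\subset[0,1]$ and an integer $J\ge1$. Let $K_J$ be the union of the nodes of generation $J$ that meet $K$. Set $c_v=1$ for these nodes and $c_v=0$ for the other nodes of generation $J$. For earlier generations define
\[c_v=\min\Big\{1,\sum_{w\text{ child of }v}\Psi(c_w)\Big\}.\]
Let $c_*>0$ be the value at the root $[0,1]$. All constants below are independent of $K$ and $J$.

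\textbf{Step 1:} $c_*\lesssim\Capa(K_J)$. For each node $v$ of generation $j$ with $c_v>0$, we construct a probability measure $\nu_v$ on $v\cap K_J$, with constant density on each node of generation $J$, such that
\[e_v:=\sum_{i=j}^J4^{i-j}\sum_{w\text{ of generation }i}\nu_v(w)^2\le1+\frac{14}{c_v}.\]
For $j=J$ take normalized Lebesgue measure. For $j<J$, let $\nu_v$ be the convex combination of the measures $\nu_w$ with weights proportional to $1/e_w$, where $w$ runs over the children with $c_w>0$. By induction and \eqref{Psi}, $1/e_w\ge c_w/(14+c_w)\ge\frac27\Psi(c_w)$. Therefore
\[e_v=1+\frac4{\sum_w1/e_w}\le1+\frac{14}{\sum_w\Psi(c_w)}\le1+\frac{14}{c_v}.\]

Let $\nu$ be the measure at the root. For $i<J$, the pairs with $\eta_{i+1}<|x-y|\le\eta_i$ contribute $O(4^i\sum_w\nu(w)^2)$ to $\mathcal I(\nu)$, the sum being over generation $i$. The pairs with $|x-y|\le\eta_J$ obey the same bound with $i=J$, since the density is constant on those nodes. So $\mathcal I(\nu)\lesssim e_{[0,1]}\lesssim1/c_*$, and Step 1 follows from \eqref{energy}.

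\textbf{Step 2:} $|K+E|_\T\le Cc_*+\frac14$. Let $\mathcal V_j$ be the set of nodes of generation $j\le J$ whose proper ancestors all have value less than $1$. Call $v\in\mathcal V_j$ \emph{terminal} if $c_v=1$. The terminal nodes cover $K$. For $j\ge1$, $\mathcal V_j$ consists of the children of the nonterminal $v\in\mathcal V_{j-1}$, and each such $v$ satisfies $c_v=\sum_w\Psi(c_w)$. By \eqref{Psi},
\begin{equation}\label{count}
\sum_{v\in\mathcal V_j}c_v\le6^jc_* .
\end{equation}
Define $1$-periodic functions
\[Z_j(x)=\sum_{w\in\mathcal V_j}c_w\chi_{\Gamma_j}(x-y_w)+\sum_{i<j}\ \sum_{v\in\mathcal V_i\text{ terminal}}\chi_{\Gamma_i}(x-y_v).\]
For $j\ge1$, let $Z_j'$ be obtained by replacing $\chi_{\Gamma_j}(x-y_w)$ in the first sum by
\[\chi_{\Gamma_{j-1}}(x-y_{\hat w})\,\chi_{F_j}(x-y_w),\]
where $\hat w$ is the parent of $w$. By \eqref{edge} and \eqref{count}, $\|Z_j-Z_j'\|_{L^1(\T)}\le2\cdot6^jc_*/L_{j-1}$.

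Let $I$ be a half-open interval of the grid $\eta_{j-1}\Z$. On $I$, the function $Z_{j-1}$ is constant, and so is every factor in $Z_j'$ other than the $\chi_{F_j}(x-y_w)$. Write $x=\inf I+(m+\theta)\de_j$ with $m\in\{0,\dots,L_j-1\}$ and $0\le\theta<1$. For fixed $\theta$ we have $\chi_{F_j}(x-y_w)=\chi_{S_j}(m-d_w)$ for some $d_w\in\Z_{L_j}$. Apply \eqref{laplace} to those $w$ for which $\chi_{\Gamma_{j-1}}(x-y_{\hat w})=1$ on $I$, and integrate in $\theta$. Using $c_v=\sum_w\Psi(c_w)$ for nonterminal $v\in\mathcal V_{j-1}$, we obtain
\[\frac1{|I|}\int_Ie^{-Z_j'}\ge e^{-Z_{j-1}}\big|_I-2L_j^{-1/10}.\]
Since $Z_0=c_*$ and $\sum6^j/L_{j-1}<\infty$, summing over $I$ and $j$ gives
\[\int_\T(1-e^{-Z_J})\le Cc_*+\tfrac18 .\]
Thus $|\{Z_J\ge1\}|_\T\le2Cc_*+\frac14$. If $v\in\mathcal V_i$ is terminal, then $Z_J\ge1$ on $y_v+\Gamma_i$. By \eqref{edge}, this set contains $v+E$ up to measure $1/L_i$. By \eqref{count}, these errors add up to at most $\sum_i6^ic_*/L_i\lesssim c_*$. This proves Step 2.

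\textbf{Step 3.} The compact sets $K_J$ decrease to $K$, so Steps 1 and 2 give
\begin{equation}\label{additive}
|K+E|_\T\le C\Capa(K)+\tfrac14
\end{equation}
for every compact $K\subset[0,1]$. We remove the term $\frac14$ by random translations, as in \cite{St61}. Let $m=|K+E|_\T>0$ and $n=\lceil1/m\rceil$. The union of $n$ independent uniform translates of $K+E$ in $\T$ has expected measure $1-(1-m)^n>\frac12$. So there are $z_1,\dots,z_n\in[0,1]$ for which
\[K'=[0,1]\cap\bigcup_{i=1}^n(K+z_i+\Z)\]
satisfies $|K'+E|_\T\ge\frac12$. By \eqref{additive} and subadditivity, $1\lesssim\Capa(K')\le4n\Capa(K)$. Hence $|K+E|\le2m\lesssim\Capa(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmetric}(ii)]
Write the points of $E$ and $E'$ as $\sum_je_j\de_j$, where $e_1=s_1$ and $e_j=L_jb_{j-1}+s_j$ for $j\ge2$. For each of the two sets, $e_j$ takes a quarter of the integer values in $[0,\de_{j-1}/\de_j)$. It follows that $|E_{\de_j}|\sim|E'_{\de_j}|\sim4^{-j}$, which gives the stated covering numbers.

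Consecutive values of $e_j$ differ by $3$ or $6$ for $E$, and by $4$ for $E'$. Match these values in increasing order. This defines an increasing bijection from $E$ to $E'$. Suppose that two points first differ in the $j$th digit, and that the ranks of these digits differ by $n\ge1$. Then their distance, in either set, lies between $(3n-1)\de_j$ and $(6n+1)\de_j$. So the bijection is bi-Lipschitz. Extend it affinely across the gaps of $E$, and with slope $1$ outside the convex hull of $E$.

By Proposition \ref{propE} and Theorem \ref{thmstrong}(iv), $M_{1+E}$ is of radial strong type $(2,2)$. On the other hand, let $K=\{\sum_jk_j\de_j:k_j\in\{0,1,2,3\}\}$. Then $K+E'=[0,1]$ and $N(K,\de_j)\le4^j$. Since $\sum_j4^{-j}\log(\de_{j-1}/\de_j)=\infty$, \eqref{polar} gives $\Capa(K)=0$. By Theorem \ref{thmweak}, $M_{1+E'}$ is not of radial weak type $(2,2)$.
\end{proof}

\section{Necessary conditions}\label{sect-nece}
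Let $E\subset[1,2]$ again be an arbitrary nonempty compact set, and let $(p,q)$ satisfy \eqref{range}. In the first two subsections we assume that $M_E$ is bounded from $L^p_{rad}$ to $X$. It suffices to prove \eqref{hyp} for small $\de$.

\subsection{Functions concentrated near the origin}
This is the standard example, as in \cite{SWW97}. Let $\de\le\frac12$ and $r\in E_\de$, and choose $t\in E$ with $|r-t|\le\de$. Then $u_-\le\de^2$ and $u_+\ge2$, so \eqref{formula} gives
\[M_Ef(x)\gtrsim\int_{\de^2}^1u^{-1/2}g(u)\,du .\]
Optimizing over $g$ with $\|g\|_p=1$, we get $|E_\de|^{1/q}\|u^{-1/2}\|_{L^{p'}(\de^2,1)}\lesssim1$. This is the first condition in \eqref{hyp}.

\subsection{Functions concentrated near a circle}
The next lemma refines the annulus example of \cite{Z,BRS}. It uses all radii $r$ at once and allows a general profile.

\begin{lem}\label{lemcircle}
Let $a\in[0,3]$, $0<\de\le1$ and $\eta\ge28\de$. Then
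\[\big[\{|s-a|:s\in E_\de,\ |s-a|\ge\eta\}\big]\lesssim\|v^{-1/2}\|_{L^{p'}(14\de,\eta)}^{-q}.\]
\end{lem}
\begin{proof}
Let $\phi\ge0$ be supported in $[14\de,\eta]$, and put $g(u)=\phi(|u-a^2|)$ for $u\ge0$. Let $s\in E_\de$ with $r=|s-a|\ge\eta$, and choose $t\in E$ with $|t-s|\le\de$.

If $s>a$, then $|t-r-a|\le\de$, so $|u_--a^2|\le7\de$. For $v\in[14\de,\eta]$, the point $u=a^2+v$ satisfies $\frac v2\le u-u_-\le\frac{3v}2<4r$, and hence lies in $(u_-,u_+)$. If $s<a$, then $|u_+-a^2|\le7\de$, and the same bounds hold for $u_+-u$ with $u=a^2-v$. In both cases \eqref{formula} gives
\[M_Ef(x)\gtrsim r^{-1/2}\int v^{-1/2}\phi(v)\,dv .\]
Since $\|f\|_p\lesssim\|\phi\|_p$, the lemma follows by optimizing over $\phi$.
\end{proof}

Let $q<4$. Choose $\eta=28\de$ if $p<2$, and $\eta=\sqrt\de$ if $p=2$. For small $\de$, the right side in Lemma \ref{lemcircle} is then $\lesssim\omega(\de)^q$. Also $[(0,\eta)]\lesssim\eta^{2-q/2}\lesssim\omega(\de)^q$, where for $p<2$ we use $q\le2p$. Thus
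\begin{equation}\label{allr}
\big[\{|s-a|:s\in E_\de\}\big]\lesssim\omega(\de)^q\qquad(0\le a\le3).
\end{equation}
For $X=L^q(\mu_2)$, this gives $V_q(\de)\lesssim\omega(\de)^q$.

For $X=L^{q,\infty}(\mu_2)$, let $I\subset[0,3]$ be an interval. One half $I'$ of $I$ carries at least half of $|E_\de\cap I|$. Let $a$ be the endpoint of $I$ farther from $I'$, so that $|I|/2\le|s-a|\le|I|$ on $I'$. By \eqref{bracket},
\begin{equation}\label{half}
|I|^{1-\frac q2}|E_\de\cap I|\lesssim\big[\{|s-a|:s\in E_\de,\ |s-a|\ge|I|/2\}\big].
\end{equation}
Together with \eqref{allr}, this gives $W_q(\de)\lesssim\omega(\de)^q$. Cases (i) and (ii) of both theorems are now proved.

\subsection{The line $q=2p$}
Suppose that, for some $m>1$ and $\ga>0$,
\begin{equation}\label{gain}
N(E\cap I,|I|/m)\le\tfrac12m^\ga\quad\text{for all intervals }I\subset[1,2].
\end{equation}
Iteration gives $N(E\cap I,m^{-j}|I|)\le(\frac12m^\ga)^j$. So \eqref{gain} implies $\dimA E<\ga$.

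\begin{proof}[Proof of the necessity in case (iii)]
Assume radial weak type $(2,4)$, and let $I\subset[1,2]$. The bound \eqref{half} also holds for $q=4$. Combine it with Lemma \ref{lemcircle} for $\eta=|I|/2$ and $\de=|I|/m$, where $m\ge100$. This gives $|E_\de\cap I|\lesssim|I|(\log m)^{-2}$, and hence $N(E\cap I,|I|/m)\lesssim m(\log m)^{-2}$. For large $m$ we obtain \eqref{gain} with $\ga=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corline}]
Let $q=2p$ and $\ga=p-1$. The first condition in \eqref{hyp} becomes $N(E,\de)\lesssim\de^{3-2p}$, and the second becomes $Y_q(\de)\lesssim\de^{1-\ga}$. For $Y_q=W_q$ the latter is equivalent to \eqref{assouad}, which proves the weak type assertion. It remains to show that $V_q(\de)\lesssim\de^{1-\ga}$ if and only if $\dimA E<\ga$.

If $\dimA E<\ga'<\ga$, a dyadic decomposition in $|s-a|$ gives
\[V_q(\de)\lesssim\de^{1-\ga}\sum_{k\ge0}2^{k(\ga'-\ga)}\lesssim\de^{1-\ga}.\]
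Conversely, let $V_q(\de)\lesssim\de^{1-\ga}$. Then every $\de$-separated set $P\subset E$ satisfies
\begin{equation}\label{potential}
\sum_{t\in P}\big(1+|t-a|/\de\big)^{-\ga}\lesssim1\qquad(1\le a\le2),
\end{equation}
and in particular \eqref{assouad} holds. Let $I\subset[1,2]$ and $\de=2^{-n}|I|$, and let $P$ be a maximal $\de$-separated subset of $E\cap I$. For $0\le k\le n$, \eqref{assouad} splits $P$ into $O(2^{(n-k)\ga})$ sets of diameter at most $2^k\de$. By Cauchy--Schwarz,
\[\#\{(t,a)\in P^2:|t-a|\le2^k\de\}\gtrsim2^{-(n-k)\ga}(\#P)^2 .\]
Multiply by $2^{-k\ga}$, sum in $k$, and use \eqref{potential}:
\[n2^{-n\ga}(\#P)^2\lesssim\sum_{a,t\in P}\big(1+|t-a|/\de\big)^{-\ga}\lesssim\#P .\]
Hence $N(E\cap I,2^{-n}|I|)\lesssim2^{n\ga}/n$. For large $n$ this gives \eqref{gain} with $m=2^n$, so $\dimA E<\ga$.
\end{proof}

\end{document}
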